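# Decidability of Authorization Logic with Compound Principals

Claude

*Autonomous unpublished manuscript*

## Abstract

Authorization logic with compound principals has been known to be undecidable since its introduction. This paper determines exactly which assumptions of the form "$q$ is aware of what $p$ says" remove the undecidability. The logic considered has quoting, conjunction, caveats, and an unrestricted speaksfor connective. It is proved decidable if the principals can be ranked so that each is aware of what is said at or below its own rank, and undecidable otherwise. In particular, the calculus of Abadi, Burrows, Lampson, and Plotkin becomes decidable when one axiom proposed by Abadi is added. The logic lacks the finite model property, yet every denial of access has a finite certificate. No procedure that decides all the ranked logics can be proved to terminate in Peano arithmetic.

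## 1 Introduction

Authorization logics let a guard decide an access request by deduction. The formula $p \text{ says } \varphi$ records that principal $p$ supports $\varphi$. The formula $p\Rightarrow q$, read "$p$ speaksfor $q$," records that $q$ supports whatever $p$ does.

In a distributed system, a request often comes from a *compound principal*: a machine quoting a user, two officers acting together, or a user in a role. Abadi, Burrows, Lampson, and Plotkin [4] built a calculus of such principals, now called ABLP, from quoting and conjunction. They also observed that it is undecidable, because speaksfor hypotheses between quotations encode the word problem for semigroups. Later decision procedures for modal authorization logics [11, 12] leave quoting out.

Those later logics also changed the axioms for says. Some adopt Unit, $\varphi\to p\text{ says }\varphi$. Others adopt a weaker axiom suggested by Abadi [1]:

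$$(p\text{ says }\varphi)\to(q\text{ says }p\text{ says }\varphi).\tag{1}$$

Hirsch and Clarkson [15] argue that Unit is wrong for systems with local state, and their logic FOCAL has (1) only for $q=p$. They leave open whether giving up Unit has practical consequences, and they name richer principals as the next step. Must a logic with compound principals be undecidable, or does that depend on its axioms for says?

We show that it depends on (1), and we determine how. Say that $q$ *sees* $p$ if (1) is assumed for that pair.

> The logic of compound principals is decidable if and only if the named principals can be ranked so that each sees itself and everyone of lower rank.

The decidable side places no restriction on policies. Speaksfor formulas may relate arbitrary compound principals, may occur positively or negatively, and may be nested under says. FOCAL, extended with compound principals, falls on the undecidable side. Adding Unit restores decidability, and so does adding (1), which leaves local state private.

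The contributions are:

- an exact classification of the instances of (1) that make compound principals decidable;
- to our knowledge, the first decision procedures for ABLP with axiom (1), and for the calculus of principals over a monadic says;
- finite certificates of unprovability, although finite countermodels need not exist; and
- lower bounds that put the decision problem beyond the provably total algorithms of Peano arithmetic.

§2 gives the semantics and §3 a proof system. §4 presents the classification and its consequences, and §5 the lower bounds. §6 covers related work, and §7 closes. Proofs are collected in the appendix.

## 2 Kripke Semantics

Our logic is propositional FOCAL extended with compound principals. Figure 1 gives its syntax. Metavariables $p,q$ range over a finite set $P$ of *names*, and $X$ over infinitely many propositional letters. We write $\neg\varphi$ for $\varphi\to\mathsf{false}$. The subformulas of a formula include those inside its principals.

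$$
\begin{aligned}
u,v &::= p \quad\big\vert\quad u|v \quad\big\vert\quad u\wedge v \quad\big\vert\quad \varphi?\\
\varphi,\psi &::= X \;\big\vert\; \mathsf{true} \;\big\vert\; \mathsf{false} \;\big\vert\; \varphi\wedge\psi \;\big\vert\; \varphi\vee\psi \;\big\vert\; \varphi\to\psi \;\big\vert\; u\text{ says }\varphi \;\big\vert\; u\Rightarrow v
\end{aligned}
$$

*Figure 1: Syntax*

The *quotation* $u|v$ says $\varphi$ when $u$ says that $v$ says $\varphi$. The *conjunction* $u\wedge v$ says $\varphi$ when both $u$ and $v$ do. ABLP defines roles and delegation from these two operations. The *caveat* $\psi?$ says $\varphi$ when $\psi$ implies $\varphi$, so quoting with a caveat makes a statement conditional.

**Example 1.** The policy $\mathit{node}|\mathit{alice}\Rightarrow\mathit{alice}$ lets a node relay Alice's requests. The policy $\mathit{alice}\wedge\mathit{bob}\Rightarrow \mathit{open}?|\mathit{bank}$ lets Alice and Bob jointly speak for a bank while it is open. Suppose the bank is open, the node says that Alice says $\mathit{pay}$, and Bob says $\mathit{pay}$. Then the bank says $\mathit{pay}$.

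### 2.1 Semantic models

We write $R;S$ for composition of relations from left to right, and $R(w)$ for the set of $R$-successors of $w$. A *frame* is a set $W$ of worlds with a preorder $\le$ and a relation $R_p$ for each name, such that ${\le};R_p;{\le}\subseteq R_p$. A *model* is a frame together with an *up-set* (a set closed upward under $\le$) for each letter.

### 2.2 Semantic validity

Figure 2 defines truth and the relations of compound principals by simultaneous induction. The same induction shows that each truth set $[\![\varphi]\!]$ is an up-set and that ${\le};R_u;{\le}\subseteq R_u$.

$$
R_{u|v}=R_u;R_v\qquad R_{u\wedge v}=R_u\cup R_v\qquad R_{\varphi?}=\{(w,w'): w\le w',\ w'\models\varphi\}
$$

$$
\begin{array}{lcl}
w\models\varphi\to\psi&\text{iff}&\text{every } w'\ge w \text{ that satisfies }\varphi\text{ satisfies }\psi\\
w\models u\text{ says }\varphi&\text{iff}&\text{every } w'\in R_u(w)\text{ satisfies }\varphi\\
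w\models u\Rightarrow v&\text{iff}&R_v(w')\subseteq R_u(w')\text{ for every } w'\ge w
\end{array}
$$

*Figure 2: Validity judgment. Letters, constants, $\wedge$, and $\vee$ are evaluated at $w$ as usual.*

The relation $R_p$ plays the part of ${\le};{\le_p};{\le}$ in [15]. Unlike [15], we do not require letters to persist along it. Our clause for $u\Rightarrow v$ holds exactly when $(u\text{ says }X)\to(v\text{ says }X)$ holds under every interpretation of a fresh letter $X$. It is therefore the *weak speaksfor* of [15], with propositions in place of formulas.

### 2.3 Frame conditions

A *visibility relation* is a set $V\subseteq P\times P$, where $(q,p)\in V$ means that $q$ sees $p$. A *$V$-frame* is a frame that satisfies the condition corresponding to (1):

**Visibility.** If $(q,p)\in V$, then $R_q;R_p\subseteq R_p$.

A *blind cycle* is a sequence $p_1,\dots,p_k$, with $k\ge1$, such that none of $(p_1,p_2),\dots,(p_{k-1},p_k),(p_k,p_1)$ is in $V$. We call $V$ *hierarchical* if it has no blind cycle. By topological sorting, this is equivalent to the following condition:

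**Ranking.** The names can be given distinct ranks $1,\dots,|P|$ so that $q$ sees $p$ whenever $\mathrm{rank}(q)\ge\mathrm{rank}(p)$.

Abadi's relation $P\times P$ is hierarchical, as is any linear order of clearances. FOCAL's relation is the identity, which has a blind cycle as soon as there are two names.

Further assumptions are given by a finite set $H$ of formulas. A *$(V,H)$-model* is a model on a $V$-frame in which every member of $H$ holds at every world. Three standard choices, each taken for all names, are:

**C4.** $p|p\Rightarrow p$.

**Hand-off.** $(q\text{ says }(p\Rightarrow q))\to(p\Rightarrow q)$.

**Unit.** $\mathsf{true}?\Rightarrow p$.

The first and third express the familiar schemas $(p\text{ says }p\text{ says }\varphi)\to(p\text{ says }\varphi)$ and $\varphi\to p\text{ says }\varphi$. The set $H$ may also hold finitely many instances of the rules of Nexus Authorization Logic (NAL) [20] for subprincipals and groups, once those principals are given names.

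## 3 Proof System

The system $\mathsf L(V,H)$ derives judgments $\Gamma\vdash\varphi$ with $\Gamma$ finite. It has the rules of intuitionistic propositional natural deduction, weakening, and the rules in Figure 3.

$$
\begin{array}{ll}
\text{says-lri}&\text{from }\Gamma\vdash\varphi\text{ infer }\{p\text{ says }\gamma:\gamma\in\Gamma\}\vdash p\text{ says }\varphi\\
\text{vis}&\vdash (p\text{ says }\varphi)\to(q\text{ says }p\text{ says }\varphi),\quad\text{for }(q,p)\in V\\
\text{ax}&\vdash\psi,\quad\text{for }\psi\in H\\
\text{quote}&\vdash (u|v\text{ says }\varphi)\leftrightarrow(u\text{ says }v\text{ says }\varphi)\\
\text{conj}&\vdash ((u\wedge v)\text{ says }\varphi)\leftrightarrow(u\text{ says }\varphi)\wedge(v\text{ says }\varphi)\\
\text{caveat}&\vdash(\psi?\text{ says }\varphi)\leftrightarrow(\psi\to\varphi)\\
\text{sf-e}&u\Rightarrow v,\ u\text{ says }\varphi\vdash v\text{ says }\varphi\\
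\text{sf-gen}&\text{from }\Gamma,\ u\text{ says }X\vdash v\text{ says }X\text{ infer }\Gamma\vdash u\Rightarrow v,\\
&\text{provided }X\text{ does not occur in }\Gamma,H,u,v
\end{array}
$$

*Figure 3: Derivability judgment*

Rule sf-gen is the introduction rule for the second-order definition of speaksfor [2]. When $V$ is the identity and $H$ consists of C4 and Hand-off, every propositional rule of FOCAL is derivable.

**Theorem 1.** *A formula is a theorem of $\mathsf L(V,H)$ iff it holds at every world of every $(V,H)$-model.*

For hierarchical $V$, axioms can be moved into the formula being decided. Let $G\psi$ be the conjunction of the formulas $p_1\text{ says}\cdots p_k\text{ says }\psi$, over all sequences with $k\ge0$ in which no $p_i$ sees $p_{i+1}$. Ranks increase along such a sequence, so there are at most $2^{|P|}$ conjuncts.

**Proposition 1.** *If $V$ is hierarchical, then $\varphi$ is a theorem of $\mathsf L(V,H\cup H')$ iff $G(\bigwedge H')\to\varphi$ is a theorem of $\mathsf L(V,H)$.*

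## 4 Decidability

Our main result is the following classification.

**Theorem 2.**

*(a) There is an algorithm that, given $P$, a hierarchical $V$, a finite $H$, and $\varphi$, decides whether $\varphi$ is a theorem of $\mathsf L(V,H)$.*

*(b) If $V$ is not hierarchical, and $H$ is any set of instances of C4 and Hand-off, then $\mathsf L(V,H)$ is undecidable.*

The proof of (b) uses caveats to tell several kinds of edges apart. Extra names can do that job instead, so FOCAL with sufficiently many names is already undecidable with quoting alone.

### 4.1 Certificates

Part (a) cannot be proved by searching for finite countermodels.

**Proposition 2.** *Let $V=P\times P$, let $H$ consist of C4 and Unit, and let $p,q$ be distinct names. Then $\neg\neg(p|q|p|q\Rightarrow p|q)$ holds throughout every finite $(V,H)$-model, but is not a theorem of $\mathsf L(V,H)$.*

The difficulty is that a false speaksfor formula needs a witness, and witnesses may be needed forever. We therefore use finite structures in which a witness may be found at a different world, provided that world simulates the one that needs it.

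Let $\Sigma$ be a finite set of formulas closed under subformulas. A *$\Sigma$-principal* is one whose caveats $\varphi?$ all have $\varphi\in\Sigma$. A *$\Sigma$-certificate* consists of a finite $V$-frame $F$, a label $\lambda(x)\subseteq\Sigma$ for each world $x$, and a preorder $\preceq$ that contains $\le$. The relations $R_u$ of $\Sigma$-principals are computed as in Figure 2, reading truth from the labels. Four conditions must hold:

**Simulation.** If $x\preceq y$ then $\lambda(x)\subseteq\lambda(y)$. For every name $p$, $R_p;{\preceq}\subseteq{\preceq};R_p$.

**Local Truth.** If $\varphi\in\Sigma$ is neither a letter nor a speaksfor formula, then $\varphi\in\lambda(x)$ iff the semantic clause for $\varphi$ holds at $x$, with the truth of its subformulas read from the labels.

**Delegation.** If $(u\Rightarrow v)\in\lambda(x)$, then $R_v(x)\subseteq R_u(x)$.

**Witness.** If $(u\Rightarrow v)\in\Sigma\setminus\lambda(x)$, then $R_v(x')\not\subseteq R_u(x')$ for some $x'\succeq x$.

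All four conditions can be checked by inspection. A certificate *refutes* $\varphi\in\Sigma$ if some label omits $\varphi$. Stacking infinitely many copies of a certificate turns it into a model:

**Theorem 3.** *For every $\Sigma$-certificate there is a model on a $V$-frame with worlds $F\times\mathbb N$ in which, for all $\varphi\in\Sigma$, $(x,m)\models\varphi$ iff $\varphi\in\lambda(x)$.*

The converse transformation is where the hierarchy is needed:

**Theorem 4.** *Let $V$ be hierarchical. If $\varphi_0\in\Sigma$ fails at some world of a model on a $V$-frame, then some $\Sigma$-certificate refutes $\varphi_0$.*

The proof describes each world by trees that record how it can be reached. Visibility shortens a branch by deleting a step whose rank is at least that of the next step. Such deletions are what Friedman's gap embedding of trees permits. His theorem implies that formulas can distinguish only finitely many kinds of tree, and the worlds of the certificate are chosen among those kinds.

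### 4.2 Monadic and classical logics

CDD [2, 3] is second-order intuitionistic propositional logic in which each name satisfies the monad laws: Unit, and Bind, which is $(\varphi\to p\text{ says }\psi)\to(p\text{ says }\varphi)\to(p\text{ says }\psi)$. Our formulas translate into CDD by unfolding compound principals and reading $u\Rightarrow v$ as $\forall X.\,(u\text{ says }X)\to(v\text{ says }X)$.

**Corollary 1.** *It is decidable whether the translation of a formula is a theorem of CDD.*

ABLP is classical. Its principals are built from names by quoting and conjunction. Its structures have no order $\le$, and $u\Rightarrow v$ holds everywhere if $R_v\subseteq R_u$ and nowhere otherwise. In that setting, Visibility is the set of hypotheses $p\Rightarrow q|p$ for $(q,p)\in V$.

**Corollary 2.** *For hierarchical $V$, validity of ABLP formulas over the structures that satisfy Visibility is decidable.*

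### 4.3 Local state

The objection to Unit in [15] is that it makes every fact known to every principal. Visibility concerns only what principals say.

**Example 2.** Take two worlds $w,w'$, ordered by equality. Let $X$, meaning that some register holds zero, be true only at $w$. Let every $R_p$ be $\{(w,w'),(w',w')\}$. This model satisfies Visibility for $P\times P$, C4, and Hand-off. At $w$ the register holds zero, and no principal says so.

A designer can thus reject Unit and keep decidability. What must be kept is a ranking under which statements are visible upward.

## 5 Complexity

The algorithm of Theorem 2 is an unbounded search, and no algorithm is efficient in the worst case. We use the fast-growing complexity classes $\mathbf F_\alpha$ [19].

**Theorem 5.** *Consider the problem of deciding, given $P$, a hierarchical $V$, and $\varphi$, whether $\varphi$ is a theorem of $\mathsf L(V,H)$.*

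*(a) With $H$ empty or equal to C4, the problem is $\mathbf F_{\varepsilon_0}$-hard.*

*(b) With $V=P\times P$, and $H$ any combination of C4, Hand-off, and Unit, it is $\mathbf F_{\omega^\omega}$-hard.*

*Both bounds hold when quoting is the only operation on principals in $\varphi$.*

By (b), even the monadic logic has no multiply recursive decision procedure. For (a), recall that if Peano arithmetic proves that an algorithm always halts, its running time is bounded by a fast-growing function of index below $\varepsilon_0$ [22]. No $\mathbf F_{\varepsilon_0}$-hard problem can be decided within such a bound [19]. So Peano arithmetic cannot prove termination of any algorithm that meets the specification in Theorem 2(a).

## 6 Related Work

Garg and Abadi [11] decide monadic logics with speaksfor and with Boolean combinations of principals, by translation to S4. Genovese et al. [12] decide a logic with axiom (1) and speaksfor between names. Neither treats quoting. The reduction behind Theorem 2(b) is that of ABLP [4] and of grammar logics [9]. We adapt it to an arbitrary blind cycle, in the presence of C4 and Hand-off.

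A speaksfor axiom between quotations is what modal logicians call a reduction principle. Decidability is known for restricted shapes of such axioms, including regular grammars [7] and quasi-density [16]. For a single transitive modality, Zakharyaschev [23] proved the finite model property for arbitrary reduction principles. Theorem 2(a) allows many modalities and inclusions of any shape, and it lets those inclusions occur as formulas.

Several of our tools are borrowed. Deriving finiteness from well-quasi-orders on both terms and contexts follows Blok and van Alten [5], and is related to the regularity criterion of Ehrenfeucht et al. [8]. The passage from a relation between terms and contexts to a finite structure is in the spirit of residuated frames [10]. Piazza [17] applies Kruskal's theorem to decide the intuitionistic modal logic IK4. Our word models use Zaretskii's representation of ordered semigroups [24]. Greati and Ramanayake [13] encode lossy channels in a substructural logic much as we encode them in quotations. The superseding order of Haase et al. [14] is the word form of our Visibility condition.

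What is new is the classification, the use of gap embeddings to obtain it, and the certificates that handle speaksfor without finite models.

## 7 Concluding Remarks

Whether compound principals are decidable is settled by one property of says, the absence of a blind cycle. This gives a concrete answer to the question of what FOCAL loses by dropping Unit. It also shows that the loss can be repaired without exposing local state.

Some questions remain. We have no upper bound to match Theorem 5. We do not treat first-order quantifiers, and we cover NAL's groups only through finitely many instances of their rules. We do not know whether decidability survives if groups are interpreted by intersecting accessibility relations. Finally, our proofs have not been mechanized. Theorem 3 would be a natural place to begin, since it would yield a verified checker for denials of access.

## References

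1. M. Abadi. Logic in access control. *LICS*, 2003.
2. M. Abadi. Access control in a core calculus of dependency. *ENTCS* 172, 2007.
3. M. Abadi. Variations in access control logic. *DEON*, 2008.
4. M. Abadi, M. Burrows, B. Lampson, and G. Plotkin. A calculus for access control in distributed systems. *TOPLAS* 15(4), 1993.
5. W. J. Blok and C. J. van Alten. On the finite embeddability property for residuated ordered groupoids. *Trans. AMS* 357, 2005.
6. P. Chambart and Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.
7. S. Demri and H. de Nivelle. Deciding regular grammar logics with converse through first-order logic. *J. Logic Lang. Inf.* 14, 2005.
8. A. Ehrenfeucht, D. Haussler, and G. Rozenberg. On regularity of context-free languages. *TCS* 27, 1983.
9. L. Fariñas del Cerro and M. Penttonen. Grammar logics. *Logique et Analyse* 121–122, 1988.
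10. N. Galatos and P. Jipsen. Residuated frames with applications to decidability. *Trans. AMS* 365, 2013.
11. D. Garg and M. Abadi. A modal deconstruction of access control logics. *FoSSaCS*, 2008.
12. V. Genovese, D. Garg, and D. Rispoli. Labeled sequent calculi for access control logics: Countermodels, saturation and abduction. *CSF*, 2012.
13. V. Greati and R. Ramanayake. Deducibility in the full Lambek calculus with weakening is HAck-complete. arXiv:2406.15626, 2024.
14. C. Haase, S. Schmitz, and Ph. Schnoebelen. The power of priority channel systems. *LMCS* 10(4:4), 2014.
15. A. K. Hirsch and M. R. Clarkson. Belief semantics of authorization logic. *CCS*, 2013.
16. T. Lyon and P. Ostropolski-Nalewaja. Decidability of quasi-dense modal logics. *LICS*, 2024.
17. M. Piazza. A Kruskal decision procedure for intuitionistic modal logic IK4. arXiv:2608.10283, 2026.
18. E. L. Post. Recursive unsolvability of a problem of Thue. *JSL* 12, 1947.
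19. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.
20. F. B. Schneider, K. Walsh, and E. G. Sirer. Nexus authorization logic (NAL): Design rationale and applications. *TISSEC* 14(1), 2011.
21. S. G. Simpson. Nonprovability of certain combinatorial properties of finite trees. In *Harvey Friedman's Research on the Foundations of Mathematics*. North-Holland, 1985.
22. S. S. Wainer. A classification of the ordinal recursive functions. *Arch. Math. Logik Grundlag.* 13, 1970.
23. M. Zakharyaschev. Canonical formulas for K4. Part III: The finite model property. *JSL* 62, 1997.
24. K. A. Zaretskii. The representation of ordered semigroups by binary relations. *Izv. Vyssh. Uchebn. Zaved. Mat.* 6, 1959.

## Appendix: Proofs

### Theorem 1

*The theorems of $\mathsf L(V,H)$ are the formulas valid in all $(V,H)$-models.*

**Proof.** Soundness is by induction on derivations, and only sf-gen needs comment. Let $w\models\Gamma$ and $w'\ge w$. Reinterpret $X$ as the up-set $R_u(w')$, which does not affect $\Gamma$, $H$, $R_u$, or $R_v$. Now $w'$ satisfies $\Gamma$ and $u\text{ says }X$, hence $v\text{ says }X$. That is, $R_v(w')\subseteq R_u(w')$.

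For completeness, we use a canonical model with growing languages, as is standard for intuitionistic predicate logic. Let $\varphi_0$ be unprovable. Let $L_0$ be the set of formulas over the letters of $\varphi_0$ and $H$, and let $L_{m+1}$ allow one more letter $X_m$.

A *theory of level $m$* is a subset of $L_m$ that contains all its consequences in $L_m$. It is *prime* if it omits $\mathsf{false}$ and contains a disjunct of each of its disjunctions. We use the prime filter theorem in the following form. Suppose a theory of level $m$ is disjoint from a nonempty $I\subseteq L_m$, any two members of which provably imply a common member. Then it extends to a prime theory of level $m$ disjoint from $I$.

The worlds are the pairs $(\Gamma,m)$ with $\Gamma$ prime of level $m$, ordered componentwise. A letter holds where it is a member. For $u$ over $L_0$, put $u^{-1}\Gamma=\{\varphi\in L_m:(u\text{ says }\varphi)\in\Gamma\}$. This is a theory, because says-lri extends to all principals by induction on $u$. Define

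$$(\Gamma,m)\,S_u\,(\Delta,n)\quad\text{iff}\quad m\le n\text{ and }u^{-1}\Gamma\subseteq\Delta,$$

and let $R_p=S_p$. Then ${\le};R_p;{\le}\subseteq R_p$, and the following facts hold.

- $S_{u|v}=S_u;S_v$. Inclusion from right to left is immediate. For the other, let $(\Gamma,m)\,S_{u|v}\,(\Delta,n)$. Extend $u^{-1}\Gamma$ to a prime theory of level $m$ disjoint from $I=\{v\text{ says }\varphi:\varphi\in L_m\setminus\Delta\}$. The set $I$ qualifies because $\Delta$ is prime. The extension is the required intermediate world.
- $S_{u\wedge v}=S_u\cup S_v$. If $\varphi\in u^{-1}\Gamma\setminus\Delta$ and $\psi\in v^{-1}\Gamma\setminus\Delta$, then $\varphi\vee\psi\in(u\wedge v)^{-1}\Gamma\setminus\Delta$. The other inclusion is immediate.
- $(\Gamma,m)\,S_{\psi?}\,(\Delta,n)$ iff $(\Gamma,m)\le(\Delta,n)$ and $\psi\in\Delta$, by modus ponens.

The first fact and rule vis give Visibility.

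We show by simultaneous induction, for principals and formulas over $L_0$, that $R_u=S_u$ and that $(\Gamma,m)\models\varphi$ iff $\varphi\in\Gamma$. The three facts handle principals. The propositional connectives and says are handled by prime extension within level $m$.

If $(u\Rightarrow v)\in\Gamma$, then sf-e gives $u^{-1}\Gamma'\subseteq v^{-1}\Gamma'$ at every later world, so $u\Rightarrow v$ holds. If $(u\Rightarrow v)\notin\Gamma$, then by sf-gen there is a prime $\Gamma'\supseteq\Gamma$ of level $m+1$ that contains $u\text{ says }X_m$ and omits $v\text{ says }X_m$. Extend $v^{-1}\Gamma'$ to a prime theory of level $m+1$ that omits $X_m$. That world is an $S_v$-successor of $(\Gamma',m+1)$ and not an $S_u$-successor, so $u\Rightarrow v$ fails at $(\Gamma,m)$.

Every world contains $H$, and some world omits $\varphi_0$. ∎

### Proposition 1

*For hierarchical $V$, axioms $H'$ can be replaced by the hypothesis $G(\bigwedge H')$.*

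**Proof.** We use Theorem 1. Let $\psi=\bigwedge H'$. If $\psi$ holds everywhere in a model, so does $G\psi$. This proves the direction from right to left.

Conversely, let $w\models G\psi$ in a $(V,H)$-model. In any composition $R_{p_1};\cdots;R_{p_k}$, a factor whose name sees the next name can be deleted, and deletion only enlarges the relation. So $\psi$ holds at every world reachable from $w$ by $\le$ and the $R_p$. Restricting the model to those worlds preserves truth and Visibility, and gives a $(V,H\cup H')$-model. Hence $w$ satisfies every theorem of $\mathsf L(V,H\cup H')$. ∎

### Theorem 2

*The logic is (a) decidable if $V$ is hierarchical, and (b) undecidable otherwise, for $H$ drawn from C4 and Hand-off.*

**Proof of (a).** By Proposition 1, assume $H=\emptyset$. Let $\Sigma$ be the set of subformulas of $\varphi$. Search in parallel for a derivation of $\varphi$ and for a $\Sigma$-certificate that refutes $\varphi$. By Theorems 1 and 4, at least one search succeeds. By Theorems 1 and 3, at most one does. The proofs of Theorems 3 and 4, below, do not use this theorem. ∎

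**Proof of (b).** Fix a finite string rewriting system over an alphabet $A$, with rules $\ell\rightsquigarrow r$ between nonempty words, for which the relation $x\rightsquigarrow^*y$ on nonempty words is undecidable [18]. Let $p_1,\dots,p_k$ be a blind cycle with $k\ge2$, going around twice if necessary. Take a symbol $\mu\notin A$, and distinct letters $Y$ and $X_\alpha$ for $\alpha\in A\cup\{\mu\}$. Put

$$e_\alpha=p_1|X_\alpha?|p_2|\cdots|p_k|Y?$$

and extend $e$ to nonempty words by quoting. Let $\Phi(x,y)$ be

$$\bigwedge_{\alpha\in A}(e_\mu\Rightarrow e_\mu|e_\alpha)\ \wedge\bigwedge_{\ell\rightsquigarrow r}\big(e_\mu\text{ says }(e_r\Rightarrow e_\ell)\big)\ \to\ e_\mu\text{ says }(e_y\Rightarrow e_x).$$

We show that $\Phi(x,y)$ is a theorem iff $x\rightsquigarrow^*y$.

Suppose $x\rightsquigarrow^*y$, and let $w$ satisfy the antecedent in any model. The set $U=R_{e_\mu}(w)$ is closed under $\le$ and under each $R_{e_\alpha}$ with $\alpha\in A$. At each $w'\in U$ we have $R_{e_\ell}(w')\subseteq R_{e_r}(w')$ for every rule. Hence $R_{e_{z\ell z'}}(w')\subseteq R_{e_{zrz'}}(w')$ for all words $z,z'$ and all $w'\in U$. Chaining these inclusions gives the consequent.

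For the converse, we build a model ordered by equality. Its *base worlds* are a root and the words in $A^*$. Draw a $\mu$-arc from the root to every word, and an $\alpha$-arc from $z$ to $z'$ whenever $z'\rightsquigarrow^*z\alpha$. Replace each arc by a path of $k$ edges through fresh worlds, placing the $i$th edge in $R_{p_i}$. Let $X_\alpha$ hold exactly at the first interior worlds of $\alpha$-arcs, and $Y$ exactly at the base worlds. All edges entering a given world belong to one relation. At each world other than the root, add a loop in that relation.

This is a $(V,H)$-model:

- *Visibility.* Let $w\,R_q\,w'\,R_p\,w''$. If $w'=w''$, then $q=p$ and $w\,R_p\,w''$. Otherwise $(q,p)$ is a consecutive pair of the cycle, so it is not in $V$.
- *C4.* Every edge can be followed by a loop in the same relation.
- *Hand-off.* The case $p=q$ is trivial. If $p\ne q$, then $p\Rightarrow q$ fails at the target of every $R_q$-edge, because of its loop. So $q\text{ says }(p\Rightarrow q)$ holds only where there are no $R_q$-successors, and there $p\Rightarrow q$ holds.

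From a base world, an $e_\alpha$-path must enter an $\alpha$-arc and then use all of its remaining $k-1$ steps to reach the end of that arc. Hence $R_{e_\mu}(\text{root})=A^*$. By induction on a nonempty word $t\in A^*$, we get $R_{e_t}(z)=\{z':z'\rightsquigarrow^*zt\}$. So the root satisfies the antecedent of $\Phi(x,y)$. If it satisfies the consequent, then $x\in R_{e_x}(\varepsilon)\subseteq R_{e_y}(\varepsilon)$, that is, $x\rightsquigarrow^*y$.

When $V$ is the identity and there are distinct names $p_0$ and $p_\alpha$, caveats are unnecessary. Take $e_\alpha=p_\alpha|p_0$, and replace each $\alpha$-arc by an $R_{p_\alpha}$-edge followed by an $R_{p_0}$-edge. The same argument applies. ∎

### Proposition 2

*With C4 and Unit, $\neg\neg(p|q|p|q\Rightarrow p|q)$ is valid in finite models but unprovable.*

**Proof.** Unit gives $R_p,R_q\subseteq{\le}$. So on a maximal cluster of $\le$, each of $R_p,R_q$ is either empty or total, and $R_{p|q}$ and $R_{p|q|p|q}$ agree there. In a finite model every world lies below a maximal cluster, so the double negation holds.

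Now order $\mathbb N$ as usual. Let $m\,R_p\,n$ iff the interval $[m,n]$ contains an even number, and $m\,R_q\,n$ iff it contains an odd number. Let all other names have empty relations. Unit, C4, and Visibility hold. If $k$ is the least even number with $k\ge m$, then $R_{p|q}(m)=[k+1,\infty)$ and $R_{p|q|p|q}(m)=[k+3,\infty)$. So the speaksfor formula fails everywhere, and so does its double negation. ∎

### Theorem 3

*The labels of a certificate are realized in a model on $F\times\mathbb N$.*

**Proof.** Call a relation $S$ on $F$ *liftable* if $S;{\preceq}\subseteq{\preceq};S$. The order $\le$ is liftable because it is contained in $\preceq$, and each $R_p$ is liftable by Simulation. So is $R_{\varphi?}$: if $x\le y\preceq y'$ and $\varphi\in\lambda(y)$, then $x\preceq y'$ and $y'\,R_{\varphi?}\,y'$. Compositions and unions of liftable relations are liftable. Hence $R_u$ is liftable for every $\Sigma$-principal $u$.

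For any $S$, define $\widehat S$ on $F\times\mathbb N$ by

$$(x,m)\,\widehat S\,(y,n)\quad\text{iff}\quad (m=n\text{ and }x\,S\,y)\ \text{ or }\ (m<n\text{ and }x\,({\preceq};S)\,y).$$

This operation preserves inclusions and unions. If $S$ is liftable, then also

$$\widehat{S;S'}=\widehat S;\widehat{S'}.\tag{2}$$

Within one level, (2) is clear. Let $m<n$. If $x\preceq x'\,S\,z\,S'\,y$, then $(z,n)$ is an intermediate world for the right side. Conversely, a path on the right side gives $x\,({\preceq};S;{\preceq};S')\,y$, and liftability turns this into $x\,({\preceq};S;S')\,y$.

Give $F\times\mathbb N$ the order $\widehat\le$ and the relations $\widehat{R_p}$. By (2), this is a $V$-frame. Let $X$ hold at $(x,m)$ iff $X\in\lambda(x)$. Since $(x,m)\,\widehat\le\,(y,n)$ implies $x\preceq y$, labels grow along $\widehat\le$.

We show by simultaneous induction that the model's relation for each $\Sigma$-principal $u$ is $\widehat{R_u}$, and that truth agrees with the labels. Caveats follow from the induction hypothesis for formulas, and the other principals follow from (2) and preservation of unions. Letters, constants, $\wedge$, and $\vee$ are immediate.

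If an implication or a says formula is missing from $\lambda(x)$, Local Truth gives a counterexample in $F$, which we copy into level $m$. If $(\varphi\to\psi)\in\lambda(x)$, then it is in the label of every later world, where Local Truth applies. If $(u\text{ says }\varphi)\in\lambda(x)$ and $(x,m)\,\widehat{R_u}\,(y,n)$, then $x\preceq x'\,R_u\,y$ for some $x'$. The formula is in $\lambda(x')$, so $\varphi\in\lambda(y)$.

Let $(u\Rightarrow v)\in\lambda(x)$, and let $(x,m)\,\widehat\le\,(x',m')\,\widehat{R_v}\,(y,n)$. If $m'=n$, Delegation at $x'$ gives $x'\,R_u\,y$. If $m'<n$, then $x'\preceq x''\,R_v\,y$ for some $x''$, and Delegation at $x''$ gives $x''\,R_u\,y$. Either way, $(x',m')\,\widehat{R_u}\,(y,n)$.

Finally, let $(u\Rightarrow v)\in\Sigma\setminus\lambda(x)$. Witness gives $x'\succeq x$ and $y\in R_v(x')\setminus R_u(x')$. Then $(x,m)\,\widehat\le\,(x',m+1)$, and $(y,m+1)$ is an $\widehat{R_v}$-successor of $(x',m+1)$ but not an $\widehat{R_u}$-successor. ∎

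### Theorem 4

*For hierarchical $V$, every countermodel yields a certificate.*

We rely on the following result.

**Friedman's gap theorem** [21]. *Take an infinite sequence of finite rooted trees whose vertices are labeled from a fixed finite set of natural numbers. Then there are $i<j$ and an injection $f$ from the $i$th tree into the $j$th that preserves labels and nearest common ancestors, and satisfies the gap condition: whenever $y$ is a child of $x$, every vertex strictly between $f(x)$ and $f(y)$ has a label at least that of $y$.*

For a set $S$ of worlds, write $\Diamond_uS=\bigcup_{w\in S}R_u(w)$ for its *forward image*. A *term* is built from variables and $\top$ by $\cap$ and the operations $\Diamond_p$. In a frame, variables denote sets of worlds and $\top$ denotes the set of all worlds.

**Lemma 1.** *Let $V$ be hierarchical. In any infinite sequence $t_1,t_2,\dots$ of terms over finitely many variables, there are $i<j$ such that $t_j\subseteq t_i$ in every $V$-frame, for all values of the variables.*

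**Proof.** Let $n=|P|$ and fix a ranking. Visibility gives

$$\Diamond_p\Diamond_qS\subseteq\Diamond_pS\qquad\text{whenever }\mathrm{rank}(q)\ge\mathrm{rank}(p).\tag{3}$$

Assign distinct *codes*, all greater than $n$, to the variables and the names.

Every term is a possibly empty intersection of variables and of terms $\Diamond_pt'$. Represent it recursively by a tree whose root is a *main* vertex. For each variable in the intersection, the root has a leaf child labeled with that variable's code. For each $\Diamond_pt'$, it has a child labeled with the code of $p$, called a *$p$-link*. The link's only child is the main vertex for $t'$, labeled $\mathrm{rank}(p)$. The root of the whole tree is labeled $0$. Thus main vertices have labels at most $n$, and every other vertex has a label above $n$ and a main parent. Write $t(x)$ for the term represented at a main vertex $x$.

Take $i<j$ and $f$ from the gap theorem. Only roots have label $0$, so $f$ maps root to root. It suffices to prove $t(f(x))\subseteq t(x)$ for every main vertex $x$, by induction from the leaves.

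Let $y$ be a child of $x$. The parent of $f(y)$ is main, so its label is smaller than that of $y$. By the gap condition, that parent is $f(x)$. So if $y$ represents a variable, $t(f(x))$ is contained in that variable.

Suppose instead that $y$ is a $p$-link with child $x'$. The path from $f(x)$ down to $f(x')$ passes through the $p$-link $f(y)$, and then through links for some names $q_1,\dots,q_k$, where $k\ge0$. The main vertex just below the $q_h$-link has label $\mathrm{rank}(q_h)$. It either is $f(x')$ or lies strictly between $f(y)$ and $f(x')$, so $\mathrm{rank}(q_h)\ge\mathrm{rank}(p)$. By (3) and the induction hypothesis,

$$t(f(x))\subseteq\Diamond_p\Diamond_{q_1}\cdots\Diamond_{q_k}t(f(x'))\subseteq\Diamond_pt(f(x'))\subseteq\Diamond_pt(x').$$

So $t(f(x))$ is contained in every member of the intersection $t(x)$. ∎

**Proof of Theorem 4.** A *chain* is a nonempty quotation of names and caveats. By distributing quoting over conjunction, each $\Sigma$-principal $u$ determines a finite set $\mathrm{ch}(u)$ of chains with $R_u=\bigcup_{\pi\in\mathrm{ch}(u)}R_\pi$. This equation holds both in models and for relations computed from labels. All chains below are $\Sigma$-principals.

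*Step 1: One proposition that witnesses every failure of speaksfor.* Let $K$ be the given countermodel. We work in the disjoint union of copies $K_w$ of $K$, one for each world $w$ of $K$. Let $W$ be the set of worlds of this union. Let $Z$ be the up-set whose part in $K_w$ is $\{w':w'\ge w\}$.

Let $\mathcal T_0$ be the least family that contains $W$ and the sets $[\![\varphi]\!]$ for $\varphi\in\Sigma$, and is closed under $\cap$ and every $\Diamond_p$. Define $\mathcal T$ in the same way, with $Z$ as an extra generator. All these sets are up-sets. For an up-set $S$ we have $\Diamond_{\varphi?}S=S\cap[\![\varphi]\!]$, so $\mathcal T$ is closed under $\Diamond_\pi$ for every chain $\pi$. We claim:

$$\text{if }T\in\mathcal T_0\text{ and }T\not\subseteq[\![u\Rightarrow v]\!],\text{ then }\Diamond_v(T\cap Z)\not\subseteq\Diamond_uZ.\tag{4}$$

Indeed, $T$ is the same up-set in every copy, and that up-set contains a world $w$ with $R_v(w)\not\subseteq R_u(w)$. In the copy $K_w$, this world lies in $T\cap Z$, and the part of $\Diamond_uZ$ in $K_w$ is exactly $R_u(w)$.

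*Step 2: Finitely many classes.* For up-sets $T$ and $Q$, let $T\to Q$ and $\Box_pQ$ be the up-sets determined by

$$S\subseteq T\to Q\iff S\cap T\subseteq Q,\qquad S\subseteq\Box_pQ\iff\Diamond_pS\subseteq Q,$$

for all up-sets $S$. The *basic tests* are the sets $[\![\varphi]\!]$ for $\varphi\in\Sigma$, and the sets $\Diamond_uZ$ for $(u\Rightarrow v)\in\Sigma$. Let $\mathcal Q$ be the least family that contains them and is closed under every $\Box_p$ and under $Q\mapsto(T\to Q)$ for $T\in\mathcal T$.

Members of $\mathcal T$ are values of terms over finitely many generators. So by Lemma 1, every infinite sequence in $\mathcal T$ has $i<j$ with $T_j\subseteq T_i$.

By induction on its construction, each $Q\in\mathcal Q$ has a basic test $B$ and a term $c$, with one additional variable, such that $S\subseteq Q$ iff $c(S)\subseteq B$ for all up-sets $S$. Given an infinite sequence in $\mathcal Q$, pass to a subsequence with a common $B$. Lemma 1 gives $i<j$ with $c_j(Q_i)\subseteq c_i(Q_i)\subseteq B$, hence $Q_i\subseteq Q_j$. So $\subseteq$ is a well-quasi-order on $\mathcal Q$, and every infinite sequence in $\mathcal Q$ has an infinite increasing subsequence.

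The *trace* of $Q$ is $\{T\in\mathcal T:T\subseteq Q\}$. Suppose there were infinitely many traces. Then there would be a sequence $Q_1\subseteq Q_2\subseteq\cdots$ with distinct traces. Choose $T_i\in\mathcal T$ with $T_i\subseteq Q_{i+1}$ and $T_i\not\subseteq Q_i$. For some $i<j$ we would have $T_j\subseteq T_i\subseteq Q_{i+1}\subseteq Q_j$, a contradiction.

For $T,T'\in\mathcal T$, write $T\sqsubseteq T'$ if every $Q\in\mathcal Q$ that contains $T'$ contains $T$. Since there are finitely many traces, this preorder has finitely many equivalence classes. We record three properties.

- **(A)** $T\subseteq T'$ implies $T\sqsubseteq T'$.
- **(B)** If $T\sqsubseteq T'$, then $T\cap T''\sqsubseteq T'\cap T''$ for $T''\in\mathcal T$, and $\Diamond_\pi T\sqsubseteq\Diamond_\pi T'$ for chains $\pi$. This follows from the closure properties of $\mathcal Q$. Consequently, $T\sqsubseteq T'\cap T''$ iff $T\sqsubseteq T'$ and $T\sqsubseteq T''$.
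- **(C)** For $\varphi\in\Sigma$, $T\sqsubseteq[\![\varphi]\!]$ iff $T\subseteq[\![\varphi]\!]$, because $[\![\varphi]\!]\in\mathcal Q$.

*Step 3: Points.* Call $y\in\mathcal T$ a *point for* $Q\in\mathcal Q$ if $y$ is $\sqsubseteq$-minimal among the members of $\mathcal T$ not contained in $Q$. This property depends only on the class of $y$. Let $F$ contain one representative of each class of points, for all $Q$. Then $F$ is finite, and it has four further properties.

- **(D)** If $T\in\mathcal T$, $Q\in\mathcal Q$, and $T\not\subseteq Q$, then some $x\in F$ has $x\sqsubseteq T$ and $x\not\subseteq Q$. This holds because there are finitely many classes.
- **(E)** If $y$ is a point for $Q$ and $T\in\mathcal T$, then $y\sqsubseteq T$ iff $y\cap T\not\subseteq Q$. For if $y\sqsubseteq T$, then $y\sqsubseteq y\cap T$, so $y\cap T\not\subseteq Q$. Conversely, if $y\cap T\not\subseteq Q$, minimality gives $y\sqsubseteq y\cap T\sqsubseteq T$.
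- **(F)** If $y\in F$ and $y\sqsubseteq T\subseteq T_1\cup\dots\cup T_k$, with $T$ and all $T_i$ in $\mathcal T$, then $y\sqsubseteq T_i$ for some $i$. This is immediate from (E).
- **(G)** If $y\in F$ and $y\sqsubseteq\Diamond_pT$, then $y\sqsubseteq\Diamond_px$ for some $x\in F$ with $x\sqsubseteq T$. To see this, let $y$ be a point for $Q$ and put $Q'=\Box_p(y\to Q)$. By (E), each $T'\in\mathcal T$ satisfies $y\sqsubseteq\Diamond_pT'$ iff $T'\not\subseteq Q'$. Now apply (D) to $T$ and $Q'$.

*Step 4: The frame and its labels.* For $x,y\in F$, define

$$x\le y\iff y\sqsubseteq x,\qquad x\,R_p\,y\iff y\sqsubseteq\Diamond_px,\qquad\lambda(x)=\{\varphi\in\Sigma:x\subseteq[\![\varphi]\!]\}.$$

From here on, $R_u$ refers to $F$, while $\Diamond_u$ and $[\![\cdot]\!]$ still refer to the model of Step 1. By (B), $F$ is a frame. It satisfies Visibility: if $(q,p)\in V$ and $x\,R_q\,z\,R_p\,y$, then $y\sqsubseteq\Diamond_p\Diamond_qx\subseteq\Diamond_px$.

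For every chain $\pi$, every $T\in\mathcal T$, and every $y\in F$,

$$y\sqsubseteq\Diamond_\pi T\iff x\,R_\pi\,y\text{ for some }x\in F\text{ with }x\sqsubseteq T.\tag{5}$$

For a name, this is (G) and (B). For a caveat $\varphi?$, both sides say that $y\sqsubseteq T$ and $\varphi\in\lambda(y)$. For a quotation $\pi|\sigma$, apply the induction hypothesis twice to $\Diamond_\sigma(\Diamond_\pi T)$. Taking $T\in F$ in (5), and using ${\le};R_\pi\subseteq R_\pi$, we obtain

$$x\,R_\pi\,y\iff y\sqsubseteq\Diamond_\pi x.\tag{6}$$

We check Local Truth.

- The cases of $\mathsf{true}$ and $\wedge$ are immediate. Points are nonempty, so no label contains $\mathsf{false}$. The case of $\vee$ follows from (C) and (F).
- We have $x\subseteq[\![\varphi\to\psi]\!]$ iff $x\cap[\![\varphi]\!]\subseteq[\![\psi]\!]$. By (B), (C), and (D), that holds iff every $y\in F$ with $y\sqsubseteq x$ and $\varphi\in\lambda(y)$ has $\psi\in\lambda(y)$.
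- We have $x\subseteq[\![u\text{ says }\varphi]\!]$ iff $\Diamond_\pi x\subseteq[\![\varphi]\!]$ for all $\pi\in\mathrm{ch}(u)$. By (C), (D), and (6), that holds iff every $y\in R_u(x)$ has $\varphi\in\lambda(y)$.

For Delegation, let $x\subseteq[\![u\Rightarrow v]\!]$, and let $x\,R_\pi\,y$ with $\pi\in\mathrm{ch}(v)$. Then

$$y\sqsubseteq\Diamond_\pi x\subseteq\Diamond_ux=\bigcup_{\sigma\in\mathrm{ch}(u)}\Diamond_\sigma x.$$

By (F) and (6), $x\,R_u\,y$.

*Step 5: Simulation and Witness.* Define $x\preceq y$ iff every $T\in\mathcal T_0$ with $x\sqsubseteq T$ also has $y\sqsubseteq T$. This preorder contains $\le$, and by (C) labels grow along it. The family $\mathcal T_0$ contains $W$, is closed under $\cap$, and meets finitely many classes. So among its members $T$ with $x\sqsubseteq T$ there is a $\sqsubseteq$-least one, $T_x$. Then $x\preceq y$ iff $y\sqsubseteq T_x$.

Let $x\,R_p\,y\preceq y'$. Since $y\sqsubseteq\Diamond_pT_x$ and $\Diamond_pT_x\in\mathcal T_0$, we have $y'\sqsubseteq\Diamond_pT_x$. By (G), there is $x'\in F$ with $x'\sqsubseteq T_x$ and $x'\,R_p\,y'$. This proves Simulation.

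Let $(u\Rightarrow v)\in\Sigma\setminus\lambda(x)$. Since $x\sqsubseteq T_x$, (C) gives $T_x\not\subseteq[\![u\Rightarrow v]\!]$. By (4), some $\pi\in\mathrm{ch}(v)$ has $\Diamond_\pi(T_x\cap Z)\not\subseteq\Diamond_uZ$. The set $\Diamond_uZ$ is a basic test. So by (D), some $y\in F$ has

$$y\sqsubseteq\Diamond_\pi(T_x\cap Z)\qquad\text{and}\qquad y\not\subseteq\Diamond_uZ.$$

By (5), there is $x'\in F$ with $x'\sqsubseteq T_x\cap Z$ and $x'\,R_\pi\,y$. Thus $x\preceq x'$ and $y\in R_v(x')$. If $x'\,R_\sigma\,y$ held for some $\sigma\in\mathrm{ch}(u)$, then (5) would give $y\sqsubseteq\Diamond_\sigma Z\subseteq\Diamond_uZ$, and hence $y\subseteq\Diamond_uZ$. So $y\notin R_u(x')$, which proves Witness.

Finally, $W\not\subseteq[\![\varphi_0]\!]$. By (D), some label omits $\varphi_0$. ∎

### Corollary 1

*CDD is decidable on translated formulas.*

**Proof.** Let $V=P\times P$, and let $H$ consist of C4 and Unit. By Theorem 2(a), it suffices to show that $\varphi$ is a theorem of $\mathsf L(V,H)$ iff its translation is a theorem of CDD.

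Every rule of $\mathsf L(V,H)$ translates to a derivable rule of CDD. Unit and Bind give says-lri, vis, and C4, while sf-e and sf-gen are the quantifier rules.

Conversely, interpret the quantifiers of CDD over all up-sets of a $(V,H)$-model. Each formula then has the same truth set as its translation. Unit holds because $R_p\subseteq{\le}$. For Bind, let $w$ satisfy $\varphi\to p\text{ says }\psi$ and $p\text{ says }\varphi$, and let $w\,R_p\,w''$. By C4, $w\,R_p\,w'\,R_p\,w''$ for some $w'$. Then $w'\ge w$ and $w'\models\varphi$, so $w''\models\psi$. Thus CDD is sound for these models, and Theorem 1 applies. ∎

### Corollary 2

*ABLP with hierarchical Visibility is decidable.*

**Proof.** All structures in this proof satisfy Visibility. Let $D$ be the set of speaksfor subformulas of $\varphi$. For $S\subseteq D$, let $\varphi_S$ result from replacing the members of $S$ by $\mathsf{true}$ and the other members of $D$ by $\mathsf{false}$. Take a fresh letter $X$.

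We claim that $\varphi$ is falsifiable iff, for some $S$, each of the following formulas is falsifiable in a structure that satisfies $S$:

- $\varphi_S$; and
- $(u\text{ says }X)\to(v\text{ says }X)$, for each $(u\Rightarrow v)\in D\setminus S$.

In one direction, let $S$ be the set of members of $D$ that are true in a countermodel, and interpret $X$ as a suitable $R_u(w)$. In the other, take the disjoint union of the structures, in which the true members of $D$ are exactly those in $S$.

It remains to decide whether a speaksfor-free $\psi$ is falsifiable in a structure that satisfies $S$. Let $H$ consist of $S$ and the formulas $\chi\vee\neg\chi$ for all subformulas $\chi$ of $\psi$. Such a structure, ordered by equality, is a $(V,H)$-model.

Conversely, forget the order of a $(V,H)$-model. The relations of caveat-free principals are unchanged, so $S$ holds. Subformulas of $\psi$ keep their truth values, by induction. For an implication, use persistence and the fact that a false antecedent has a true negation.

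So $\psi$ is falsifiable in this way iff it is not a theorem of $\mathsf L(V,H)$, which Theorem 2(a) decides. ∎

### Theorem 5

*The decision problem is (a) $\mathbf F_{\varepsilon_0}$-hard in general, and (b) $\mathbf F_{\omega^\omega}$-hard for $V=P\times P$.*

**Proof.** A *channel system* has finitely many control states and $m$ queues over a finite message alphabet. Each transition changes the state, and either appends a given message to a queue or removes a given message from the front of one.

In a *priority* system, messages are natural numbers, and a message may vanish whenever the next message in its queue is at least as large. In a *lossy* system, any message may vanish. Reachability between configurations is $\mathbf F_{\varepsilon_0}$-hard for priority systems [14] and $\mathbf F_{\omega^\omega}$-hard for lossy systems [6]. (Reachability of a control state reduces to it, by adding transitions that empty the queues in that state.) We use priority systems for (a) and lossy systems for (b).

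*From channels to rewriting.* Let $A$ consist of the messages, the states, and delimiters $d_0,\dots,d_m$. In case (a), a message has its own value as its priority, and states and delimiters have priority $-1$. Encode the configuration with state $s$ and queues $z_1,\dots,z_m$ as $s\,d_0z_1d_1\cdots z_md_m$. Take the following rules:

- $sc\rightsquigarrow cs$ and $cs\rightsquigarrow sc$, for each state $s$ and each message or delimiter $c$;
- $s\,d_i\rightsquigarrow a\,s'd_i$, for each transition from $s$ to $s'$ that appends $a$ to queue $i$;
- $d_{i-1}s\,a\rightsquigarrow d_{i-1}s'$, for each transition from $s$ to $s'$ that removes $a$ from queue $i$;
- *losses*, for all $b,c\in A$: in case (a), $bc\rightsquigarrow c$ whenever the priority of $b$ is at most that of $c$; in case (b), $b\rightsquigarrow\varepsilon$.

Every step of the channel system can be simulated after moving the state symbol. Conversely, no rule increases the total number of state and delimiter symbols, so a derivation between two encodings loses none of them. Each of its steps therefore either moves the state symbol or performs a step of the channel system. So if $x$ and $y$ encode two configurations, the second is reachable from the first iff $x\rightsquigarrow^*y$.

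*From rewriting to logic.* Let $P=A\cup\{\sharp\}$. In case (a), give $\sharp$ priority $-2$, and let $q$ see $p$ iff the priority of $q$ is at most that of $p$. In case (b), let $V=P\times P$. Both relations are hierarchical.

For $z=a_1\cdots a_n$ put $\bar z=\sharp\,a_1\sharp\cdots a_n\sharp$, and read nonempty words over $P$ as quotations. Let $H'$ consist of $\bar r\Rightarrow\bar\ell$ for all rules $\ell\rightsquigarrow r$. We claim that

$$\bar y\Rightarrow\bar x\text{ is a theorem of }\mathsf L(V,H\cup H')\quad\text{iff}\quad x\rightsquigarrow^*y.$$

With Proposition 1, this gives an exponential-time reduction, which suffices for both classes [19].

A rewriting step from $z$ to $z'$ replaces a factor $\bar\ell$ of $\bar z$ by $\bar r$. So $R_{\bar z}\subseteq R_{\bar z'}$ in every model of $H'$. This proves the claim from right to left.

For the converse, let $\rightarrowtail$ be the rewriting relation on $P^*$ generated by:

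- $\bar\ell\rightarrowtail\bar r$, for each rule $\ell\rightsquigarrow r$;
- $qp\rightarrowtail p$, for $(q,p)\in V$;
- $p\rightarrowtail pp$, for each name $p$; and
- in case (b), $p\rightarrowtail\varepsilon$, for each name $p$.

Take $P^*$ as the set of worlds. Let $w\le w'$ iff $w'\rightarrowtail^*w$, and $w\,R_p\,w'$ iff $w'\rightarrowtail^*wp$. This is a frame, and $R_\pi(w)=\{w':w'\rightarrowtail^*w\pi\}$ for each nonempty word $\pi$. Hence $\pi\rightarrowtail^*\sigma$ implies $R_\pi\subseteq R_\sigma$, where $R_\varepsilon$ is $\le$. So Visibility, $H'$, and C4 hold, and in case (b) Unit holds.

In case (b) Hand-off holds too, since it is derivable from vis and C4 (cf. [1, 3]). Indeed, from $q\text{ says }(p\Rightarrow q)$ and $p\text{ says }X$ we get $q\text{ says }p\text{ says }X$, then $q\text{ says }q\text{ says }X$, then $q\text{ says }X$, and sf-gen applies.

Thus if $\bar y\Rightarrow\bar x$ is a theorem, evaluating it at the empty word gives $\bar x\rightarrowtail^*\bar y$.

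Define $\delta(w)\in A^*$ by collapsing each maximal block of equal symbols in $w$ to one symbol, and then erasing $\sharp$. Then $\delta(\bar z)=z$. It remains to show that $w\rightarrowtail w'$ implies $\delta(w)\rightsquigarrow^*\delta(w')$.

- A rule $\bar\ell\rightarrowtail\bar r$ is matched by $\ell\rightsquigarrow r$. Since $\bar\ell$ begins and ends with $\sharp$, we have $\delta(w_1\bar\ell w_2)=\delta(w_1)\,\ell\,\delta(w_2)$, and likewise for $r$.
- Duplicating a symbol, or deleting one from a block of length at least two, leaves $\delta$ unchanged.
- Deleting a block that consists of a single $q$ has at most two effects on $\delta$. First, $q$ disappears, if $q\neq\sharp$. In case (b) this is a loss. In case (a) the next symbol has priority at least that of $q$, so it is not $\sharp$, and this too is a loss. Second, the two neighboring blocks may merge, changing some $cc$ to $c$. That is a loss in both cases.

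Therefore $x\rightsquigarrow^*y$. ∎
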